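\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\Law}{\mathscr L}
\newcommand{\Pt}{\mathscr P_2}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\title{\bf Bismut Formula for Lions Derivative of Degenerate Distribution Dependent SDEs: Sharp Conditions and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

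\begin{document}
\maketitle

\begin{abstract}
A Bismut formula is established for the Lions derivative of $P_Tf(\mu)=\E f(X_T^\mu)$, with $f$ bounded and measurable, when the noise is degenerate and all coefficients depend on both the state and the distribution. Ellipticity is replaced by the classical gradient estimate, of any order $t^{-\kappa}$, for the equation with frozen distributions. For every $\kappa\ge\frac12$ we give four conditions on the spatial continuity of the first derivatives of the coefficients under which the formula holds, and we show that it can fail as soon as one of them is violated. Under these conditions the law of the solution is $L$-differentiable and $\W_2$-Lipschitz in total variation. The results apply under H\"ormander's condition, and to stochastic Hamiltonian systems with interaction in every component.
\end{abstract}

\section{Introduction}

Bismut's formula \cite{B,EL} represents the gradient of a diffusion semigroup by integrating the test function against a random weight. Ren and Wang \cite{RW} proved its counterpart for the Lions derivative of distribution dependent SDEs. Their noise is distribution free. It is either invertible, or the additive noise of a stochastic Hamiltonian system whose degenerate component does not depend on the distribution. In this paper we remove these structural restrictions and determine how much regularity is then needed.

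We first fix notation. Let $W=(W^1,\dots,W^m)$ be a Brownian motion on a complete filtered probability space $(\Omega,\F,\{\F_t\}_{t\ge0},\PP)$ with $\F_0$ atomless, and put $W^0_t=t$. Write $\|\cdot\|_2$ for the $L^2(\PP)$-norm, $\Law_\xi$ for the law of $\xi$, and $\LL=L^2(\Omega\to\R^d,\F_0,\PP)$. Let $\Pt$ be the space of probability measures on $\R^d$ with finite second moment, with the Wasserstein distance $\W_2$. For a finite signed measure, $\|\nu\|_{var}=\sup_{|f|\le1}|\nu(f)|$.

\begin{defn}
A map $\Phi$ from $\Pt$ to a Banach space is \emph{$L$-differentiable} if $\xi\mapsto\Phi(\Law_\xi)$ is Fr\'echet differentiable on $\LL$. For real $\Phi$, the derivative at $\xi$ has the form $\eta\mapsto\E\la D^L\Phi(\mu)(\xi),\eta\ra$, where $\mu=\Law_\xi$ and $D^L\Phi(\mu)\in L^2(\R^d\to\R^d,\mu)$, see \cite{GT}. We write $D^L_\phi\Phi(\mu)=\mu(\la D^L\Phi(\mu),\phi\ra)$.
\end{defn}

This implies $L$-differentiability in the sense of \cite{RW}, where only the directions $\eta=\phi(\xi)$ are used. Fix $T_0>0$ and consider on $\R^d$ the SDE
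\begin{equation}\label{E}
\dd X_t=b_t(X_t,\Law_{X_t})\,\dd t+\sigma_t(X_t,\Law_{X_t})\,\dd W_t,\qquad t\in[0,T_0],\quad X_0=\xi\in\LL,
\end{equation}
where $\sigma$ has columns $\sigma^1,\dots,\sigma^m$. Denote the solution by $X^\xi$. For $\mu=\Law_\xi$ put $\mu_t=P_t^*\mu=\Law_{X_t^\xi}$ and $P_tf(\mu)=\mu_t(f)$. We look for a square integrable weight $M$ such that
\begin{equation}\label{BF}
D_\phi^L(P_Tf)(\mu)=\E[f(X_T^\xi)M],\qquad f\in\B_b(\R^d).
\end{equation}

For distribution free noise, the results of \cite{RW} have been extended to path dependent equations \cite{BRW} and to singular drifts and interactions \cite{HSW,HW2,Ren}. Huang and Wang \cite{HW3} proved \eqref{BF} for noise which depends on the distribution but not on the state, both in the elliptic case and for Hamiltonian systems with a linear, distribution free degenerate component. For elliptic noise depending on both variables, see the integration by parts formulas of \cite{CM} and the derivative estimates of \cite{CF,HW1}. Entropy estimates for Hamiltonian systems with interaction in the degenerate component and state independent noise appear in \cite{QRW}, and smooth scalar interactions under H\"ormander type conditions are studied in \cite{CM2}. For sufficiently smooth coefficients, a weight can also be obtained by inverting the Malliavin matrix, see the discussion in \cite{HW1}. That route needs second derivatives of the coefficients.

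If the interaction acts only through a drift in the range of $\sigma$, it is absorbed by a Girsanov transform. Otherwise, Duhamel's formula and a gradient estimate of order $t^{-\kappa}$ lead to a singularity $(T-t)^{-\kappa}$ or worse, which is not integrable for $\kappa\ge1$. We therefore split the interaction at the spatial scale $(T-t)^\kappa$. The rough part is small and is handled by classical Bismut weights. The smooth part is integrated by parts against $\mu_t$, in the spirit of Driver's formula \cite{D}. A key step is to derive the required regularity of $\mu_t$ from the gradient estimate itself. For smooth data, response formulas in terms of $\nabla\log\mu_t$ are familiar from fluctuation--dissipation theory, and Ni \cite{Ni} has combined such divergence formulas with Bismut type weights. Square Dini thresholds like ours have a well known analogue for elliptic measure \cite{FJK}.

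Section 2 states the formula, its sharpness and the applications. Section 3 studies the derivative in the initial value and the regularity of $\mu_t$. The main results are proved in Section 4.

\section{Main results}

Below, $\nabla$ acts on the state variable and $D^L$ on the distribution variable. For $\mu\in\Pt$, let $P^\mu_{s,t}$ be the transition operators of the classical SDE
\begin{equation}\label{DE}
\dd X_t=b_t(X_t,\mu_t)\,\dd t+\sigma_t(X_t,\mu_t)\,\dd W_t,\qquad\mu_t=P_t^*\mu .
\end{equation}
Let $K>0$, $\kappa\ge\frac12$ and $\alpha,\beta\in[0,1]$. Let $\omega_0,\omega_1:(0,\infty)\to(0,\infty)$ be concave and non-decreasing. The following assumptions are required for all $t\in[0,T_0]$, $\mu\in\Pt$ and $x,y,z\in\R^d$ with $x\ne y$.

\begin{enumerate}
\item[{\bf(H1)}] Each of $h=b,\sigma$ is measurable, $|h_t(0,\delta_0)|\le K$, and $(x,\xi)\mapsto h_t(x,\Law_\xi)$ is continuously Fr\'echet differentiable on $\R^d\times L^2(\Omega\to\R^d,\PP)$ with derivative bounded by $K$.
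\item[{\bf(H2)}] $|\nabla P^\mu_{s,t}f|^2\le K(t-s)^{-2\kappa}P^\mu_{s,t}f^2$ for $0\le s<t$ and $f\in C_b^1(\R^d)$.
\item[{\bf(H3)}] $b=B+Q$, where $B$ and $Q$ satisfy {\bf(H1)} and
\begin{gather*}
\|D^LB_t(x,\mu)-D^LB_t(y,\mu)\|_{L^2(\mu)}\le K\omega_0(|x-y|),\\
\|D^L\sigma_t(x,\mu)-D^L\sigma_t(y,\mu)\|_{L^2(\mu)}\le K\omega_1(|x-y|),\\
\|\nabla B_t(x,\mu)-\nabla B_t(y,\mu)\|\le K|x-y|^\alpha,\\
\|\nabla\sigma_t(x,\mu)-\nabla\sigma_t(y,\mu)\|\le K|x-y|^\beta,\\
|\nabla\la Q_t,z\ra(x,\mu)|+\|D^L\la Q_t,z\ra(x,\mu)\|_{L^2(\mu)}\le K|\sigma_t(x,\mu)^*z|.
\end{gather*}
\end{enumerate}

By {\bf(H1)} the coefficients are Lipschitz, so \eqref{E} is well-posed. The last inequality says that the derivatives of $Q$ lie in the range of $\sigma$, with bounded preimages under the pseudo-inverse $\sigma^+$. No modulus of continuity is imposed on this part of the drift, and $Q=0$ is allowed. The four conditions on the parameters are
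\begin{align*}
&{\bf(C1)}\ \int_0^1\Big(\frac{\omega_0(r)}{r^{1-1/\kappa}}\Big)^2\frac{\dd r}r<\infty,
&&{\bf(C2)}\ \int_0^1\Big(\frac{\omega_1(r)}{r^{1-1/(2\kappa)}}\Big)^2\frac{\dd r}r<\infty,\\
&{\bf(C3)}\ \alpha>1-\frac3{2\kappa},
&&{\bf(C4)}\ \beta>1-\frac1\kappa .
\end{align*}
They hold for every $\kappa$ if the first derivatives of $B$ and $\sigma$ are Lipschitz in $x$. Constants $C$ depend only on $d,m,T_0,K,\kappa,\alpha,\beta,\omega_0,\omega_1$, unless stated otherwise.

\subsection{The Bismut formula}

Fix $\xi,\eta\in\LL$ and $\mu=\Law_\xi$. Write $X=X^\xi$, and $h_t(x)=h_t(x,\mu_t)$ for any coefficient $h$. The weight has three ingredients.

\paragraph{The linearized equation.} Let $v=v^\eta$ solve
\begin{equation}\label{v}
\dd v_t=\{\nabla b_t(X_t)v_t+\dot b_t(X_t)\}\dd t+\sum_{j=1}^m\{\nabla\sigma^j_t(X_t)v_t+\dot\sigma^j_t(X_t)\}\dd W^j_t,\quad v_0=\eta,
\end{equation}
where $\dot h_t(x)=\E\la D^Lh_t(x,\mu_t)(X_t),v_t\ra$ componentwise. By {\bf(H1)}, this equation is well-posed and $\sup_t\|v_t\|_2\le C\|\eta\|_2$. Put
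\begin{equation}\label{F}
F^0=\dot B-\sum_{j=1}^m(\nabla\sigma^j)\dot\sigma^j,\qquad F^j=\dot\sigma^j\ \ (1\le j\le m),\qquad u_t=(\sigma_t^+\dot Q_t)(X_t).
\end{equation}
Let $J_t$ be the Jacobian flow of \eqref{DE} along $X$, and $J_{s,t}=J_tJ_s^{-1}$. For progressive $\R^d$-valued processes $Z=(Z^0,\dots,Z^m)$ set
$$V_{s,t}(Z)=J_t\sum_{j=0}^m\int_s^tJ_r^{-1}Z_r^j\,\dd W_r^j .$$

\paragraph{Classical Bismut weights.} By {\bf(H2)} and Riesz's theorem, for $s<t$ there is an $\F_t$-measurable random vector $N_{s,t}$ such that for $g\in C_b^1(\R^d)$,
\begin{equation}\label{N}
\nabla P^\mu_{s,t}g(X_s)=\E(g(X_t)N_{s,t}|\F_s),\qquad\E(|N_{s,t}|^2|\F_s)\le C(t-s)^{-2\kappa}.
\end{equation}
Any choice with these properties may be used. Taking $g=1$ gives $\E(N_{s,t}|\F_s)=0$.

\paragraph{Approximate scores.} Let $\nu$ be a probability measure on $\R^d$, let $\lambda>0$, and let $(e_i)$ be the standard basis. Define $(\pi^i,w^i/\lambda)$ as the orthogonal projection of $(0,e_i/\lambda)$ onto the closure of $\{(g,\lambda\nabla g):g\in C_b^1\}$ in $L^2(\R^d\to\R^{1+d},\nu)$. Then
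\begin{equation}\label{sc}
\nu(\partial_ig)=\nu\big(g\pi^i+\la\nabla g,w^i\ra\big),\qquad g\in C_b^1(\R^d).
\end{equation}
The number $A_\lambda(\nu):=\max_i\nu(|\pi^i|^2+\lambda^{-2}|w^i|^2)^{1/2}$ is the best constant in
\begin{equation}\label{A}
|\nu(\partial_ig)|\le A_\lambda(\nu)\,\nu\big(g^2+\lambda^2|\nabla g|^2\big)^{1/2},\qquad g\in C_b^1(\R^d),\ 1\le i\le d.
\end{equation}
In particular, it is non-increasing in $\lambda$ and at most $1/\lambda$.

Fix a smooth probability density $\varphi$ supported in the unit ball. Let $\varphi_\lambda=\lambda^{-d}\varphi(\cdot/\lambda)$ and $F_t^{j,\lambda}=F_t^j*\varphi_\lambda$, with components $F^{j,\lambda}_{t,i}$. Using the pairs $(\pi^i,w^i)$ associated with $(\Law_{X_t},\lambda)$, define for $0\le j\le m$
\begin{equation}\label{Z}
\begin{split}
Z_t^{j,\lambda}&=\sum_{i=1}^d\big[F_{t,i}^{j,\lambda}(e_i-w^i)\big](X_t),\\
\zeta_t^{j,\lambda}&=-\dv F_t^{j,\lambda}(X_t)+\sum_{i=1}^d\big[F_{t,i}^{j,\lambda}\pi^i+\la\nabla F_{t,i}^{j,\lambda},w^i\ra\big](X_t).
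\end{split}
\end{equation}
Finally, for $T\in(0,T_0]$ and $k\ge0$ let
\begin{equation}\label{tk}
\tau_k=2^{-k}T,\qquad t_k=T-\tau_k,\qquad\lambda_k=\tau_k^\kappa,
\end{equation}
and put $R_k=V_{t_k,t_{k+1}}(F(X)-Z^{\lambda_k})$, where $F(X)_t=(F^j_t(X_t))_{0\le j\le m}$.

\begin{thm}\label{T1}
Assume {\bf(H1)--(H3)} and {\bf(C1)--(C4)}, and let $T\in(0,T_0]$. Then the series
\begin{equation}\label{M}
\begin{split}
M^{\xi,\eta}:={}&\la N_{t_1,t_2},v_{t_1}\ra+\int_{t_1}^T\la u_t,\dd W_t\ra\\
&+\sum_{k=1}^\infty\bigg\{\sum_{j=0}^m\int_{t_k}^{t_{k+1}}\zeta_t^{j,\lambda_k}\dd W_t^j+\la N_{t_{k+1},t_{k+2}},R_k\ra\bigg\}
\end{split}
\end{equation}
converges in $L^2(\PP)$, and $\|M^{\xi,\eta}\|_2\le CT^{-\kappa}\|\eta\|_2$. Moreover, $P_T^*$ is $L$-differentiable in total variation: for every $\xi\in\LL$,
\begin{equation}\label{TV}
\sup_{\|f\|_\infty\le1}\big|\E f(X_T^{\xi+\eta})-\E f(X_T^\xi)-\E[f(X_T^\xi)M^{\xi,\eta}]\big|=o(\|\eta\|_2).
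\end{equation}
In particular, $P_Tf$ is $L$-differentiable for every $f\in\B_b(\R^d)$, and \eqref{BF} holds with $M=M^{\xi,\phi(\xi)}$ for all $\phi\in L^2(\R^d\to\R^d,\mu)$.
\end{thm}

\paragraph{Remark 2.1.} If $\sigma\sigma^*$ is uniformly positive, the Bismut--Elworthy--Li formula gives {\bf(H2)} with $\kappa=\frac12$, and we may take $B=0$ and $\alpha=\beta=0$. Only {\bf(C2)} remains, and it is no restriction when $\sigma$ is distribution free. So the setting of \cite[Theorem 2.1]{RW} is a special case, although the weight has a different form. Assumption {\bf(H2)} cannot be dropped: for distribution free coefficients it is the estimate \eqref{GR} below at Dirac measures, with arbitrary starting time.

\medskip
As applications we obtain derivative and total variation estimates, and a shorter formula for more regular coefficients.

\begin{cor}\label{C}
Under the assumptions of Theorem \ref{T1}, the following hold for $T\in(0,T_0]$ and $\mu,\nu\in\Pt$.
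\begin{enumerate}
\item[$(1)$] For any $f\in\B_b(\R^d)$,
\begin{equation}\label{GR}
\|D^L(P_Tf)(\mu)\|_{L^2(\mu)}^2\le CT^{-2\kappa}\big\{P_Tf^2(\mu)-(P_Tf(\mu))^2\big\}.
\end{equation}
\item[$(2)$] $\|P_T^*\mu-P_T^*\nu\|_{var}\le CT^{-\kappa}\W_2(\mu,\nu)$.
\item[$(3)$] Let $\alpha=\beta=1$ and $\omega_0(r)=\omega_1(r)=r$. Then for $t>0$, $\mu_t$ has a density $\rho_t\in W^{1,1}(\R^d)$ with $\mu_t(|\nabla\log\rho_t|^2)\le Ct^{-2\kappa}$, and $M^{\xi,\eta}$ may be replaced by
$$\la N_{T/2,T},v_{T/2}\ra+\int_{T/2}^T\la u_t,\dd W_t\ra-\sum_{j=0}^m\int_{T/2}^T\frac{\dv(\rho_tF_t^j)}{\rho_t}(X_t)\,\dd W_t^j .$$
\end{enumerate}
\end{cor}

\subsection{Sharpness}

\begin{thm}\label{T2}
Let $\kappa,\alpha,\beta,\omega_0,\omega_1$ be any parameters for which one of {\bf(C1)--(C4)} fails. Then there is an SDE \eqref{E} with $d=m=2$ and $T_0=1$, satisfying {\bf(H1)--(H3)} with these parameters, such that
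$$\limsup_{\ep\downarrow0}\frac{|P_1f(\mu\circ({\rm Id}+\ep\phi)^{-1})-P_1f(\mu)|}\ep=\infty$$
for some $f\in C_b(\R^2)$, some compactly supported $\mu$ and some constant vector $\phi$.
\end{thm}

Thus \emph{the Bismut formula holds for all equations in the class {\bf(H1)--(H3)} if and only if {\bf(C1)--(C4)} hold}. This is a statement about the class. A particular equation with additional structure may need less.

\subsection{H\"ormander's condition and stochastic Hamiltonian systems}

We give two families of equations satisfying {\bf(H2)}. The verifications are in Subsection 4.5.

\paragraph{Example 2.1.} For $\mu\in\Pt$, consider on $[0,T_0]\times\R^d$ the vector fields
$$U_j=\sigma_t^j(x,\mu_t)\cdot\nabla\quad(1\le j\le m),\qquad U_0=\partial_t+\Big(b_t-\frac12\sum_{j=1}^m(\nabla\sigma^j_t)\sigma^j_t\Big)(x,\mu_t)\cdot\nabla .$$
Give $U_0$ weight $2$ and the other fields weight $1$. Let $\mathscr U_\ell$ consist of $U_1,\dots,U_m$ and the iterated Lie brackets of $U_0,\dots,U_m$ of total weight at most $\ell$. Assume that the $U_j$ are bounded in $C_b^\infty$ uniformly in $\mu$, and that
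\begin{equation}\label{Ho}
\inf_{\mu,t,x}\ \inf_{z\in\R^d,\,|z|=1}\ \sum_{U\in\mathscr U_\ell}\la U(t,x),z\ra^2>0 .
\end{equation}
Then {\bf(H2)} holds with $\kappa=\ell/2$.

The smoothness requirement is automatic when $b$ and $\sigma$ have the form $\Phi(x,\int k(x,y)\mu(\dd y))$ with vector valued $\Phi,k\in C_b^\infty$. For such coefficients, \eqref{Ho} alone implies all assertions of Theorem \ref{T1} and Corollary \ref{C}. An instance with $\ell=4$ is the active Brownian particle
$$\dd Y_t=c(Y_t,\Law_{Y_t})(\cos\Theta_t,\sin\Theta_t)\,\dd t,\qquad\dd\Theta_t=\dd W_t,$$
where the speed $c$ has this form and $\inf c>0$.

\paragraph{Example 2.2.} On $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$, assume {\bf(H1)} for the system
\begin{equation}\label{ch}
\begin{cases}
\dd X_t^{(1)}=b_t^{(1)}(X_t,\Law_{X_t})\,\dd t+\bar\sigma_t(X_t,\Law_{X_t})\,\dd W_t,\\
\dd X_t^{(i)}=b_t^{(i)}(X_t^{(i-1)},\dots,X_t^{(n)},\Law_{X_t})\,\dd t,\qquad2\le i\le n,
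\end{cases}
\end{equation}
with $\bar\sigma\bar\sigma^*$ uniformly positive. Let $\mathsf A_i:\R^{d_{i-1}}\to\R^{d_i}$ be surjective linear maps. There is $\ep_0>0$, depending only on these maps, such that {\bf(H2)} holds with $\kappa=n-\frac12$ whenever $\|\nabla^{(i-1)}b^{(i)}-\mathsf A_i\|\le\ep_0$ for $2\le i\le n$. In {\bf(H3)} we may take $Q=(b^{(1)},0,\dots,0)$, so $b^{(1)}$ need only satisfy {\bf(H1)}. Hamiltonian systems with a linear degenerate component satisfying Kalman's rank condition, as in \cite[Example 2.1]{RW} and \cite{HW3}, take the form \eqref{ch} after a linear change of variables.

In the kinetic case $n=2$, condition {\bf(C1)} on $D^Lb^{(2)}$ reads $\int_0^1\omega_0(r)^2r^{-5/3}\dd r<\infty$, so the critical H\"older exponent is $\frac13$. This condition is sharp already among kinetic systems with additive noise, see Remark 4.1.

\section{Preparations}

We first differentiate $\E g(X_T^\xi)$ for smooth $g$. We then set up rules for integration by parts and use them to estimate $A_\lambda(\mu_t)$.

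\subsection{Derivative in the initial value}

\begin{lem}\label{L1}
Assume {\bf(H1)}. For $\xi\in\LL$ and $T\le T_0$,
$$\sup_{\|g\|_{C_b^2}\le1}\big|\E g(X_T^{\xi+\eta})-\E g(X_T^\xi)-\E\la\nabla g(X_T^\xi),v_T^\eta\ra\big|=o(\|\eta\|_2).$$
\end{lem}

\begin{proof}
Let $0<\ep_n=\|\eta_n\|_2\to0$, and put $y^n=(X^{\xi+\eta_n}-X^\xi)/\ep_n$ and $z^n=y^n-v^{\eta_n}/\ep_n$. Gronwall's lemma gives $\sup_{n,t}\|y_t^n\|_2\le C$. The process $z^n$ solves \eqref{v} with initial value $0$ and an additional term $\sum_{j=0}^m\Xi_t^{n,j}\dd W_t^j$, made of the Taylor remainders of the coefficients. By {\bf(H1)},
$$|\Xi_t^n|\le\vartheta_t^n\big(|y_t^n|+\|y_t^n\|_2\big),$$
where $\vartheta_t^n\le C$, and $\vartheta_t^n\to0$ in probability for each $t$. So for $G\in L^2(\dd t\times\PP)$,
$$\E\int_0^T|G_t||\Xi_t^n|\,\dd t\le C\Big(\E\int_0^T|G_t\vartheta_t^n|^2\dd t\Big)^{1/2}\to0 .$$
Thus $\Xi^n\to0$ weakly in $L^2(\dd t\times\PP)$. The solution map $\Xi\mapsto z_T$ is bounded and linear, hence $z_T^n\to0$ weakly in $L^2(\PP)$. By the Arzel\`a--Ascoli theorem and dominated convergence, $\{\nabla g(X_T^\xi):\|g\|_{C_b^2}\le1\}$ is relatively compact in $L^2(\PP)$. Therefore $\E\la\nabla g(X_T^\xi),z_T^n\ra\to0$ uniformly in $g$. The second order Taylor remainder of $g$ contributes at most $C\ep_n^2$, which finishes the proof.
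\end{proof}

\subsection{Rules for integration by parts}

In the rest of this section we assume {\bf(H1)--(H3)} and fix $\mu$. We let $X$ be \emph{any} solution of \eqref{DE}, started at some time $s_0$ from a square integrable initial value, and write $\nu_t=\Law_{X_t}$. The objects $J,V,N$ are defined along this solution. No constant depends on $\mu$, $s_0$ or $X_{s_0}$.

The weights $N$ and the approximate scores are Riesz representers. A fixed countable dense subset of $C_c^1(\R^d)$ generates each of the Hilbert spaces involved. So the Gram--Schmidt procedure provides versions which are jointly measurable in the starting point and in time, respectively.

Recall that $\sup_t(\|J_t\|+\|J_t^{-1}\|)$ has all moments. By It\^o's formula, $V_t=V_{s,t}(Z)$ is the solution of
\begin{equation}\label{V}
\dd V_t=\Big\{\nabla b_tV_t+Z_t^0+\sum_{j=1}^m\nabla\sigma_t^jZ_t^j\Big\}\dd t+\sum_{j=1}^m\{\nabla\sigma_t^jV_t+Z_t^j\}\dd W_t^j,\quad V_s=0,
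\end{equation}
with the coefficients evaluated at $X_t$. Consequently,
\begin{equation}\label{Vb}
\|V_{s,t}(Z)\|_2\le C(t-s)\sup_{r\in[s,t]}\|Z_r^0\|_2+C\sqrt{t-s}\,\max_{j\ge1}\sup_{r\in[s,t]}\|Z_r^j\|_2 .
\end{equation}

For a random vector $Z$ and a real random variable $\zeta$, both $\F_t$-measurable and square integrable, write $Z\sim_t\zeta$ if
$$\E\la\nabla g(X_t),Z\ra=\E[g(X_t)\zeta],\qquad g\in C_b^1(\R^d).$$
This relation is linear and is preserved under $L^2$-limits.

\begin{lem}\label{L2}
Let $s_0\le s<t\le T_0$. The processes below are progressive and belong to $L^2([s,t]\times\Omega)$.
\begin{enumerate}
\item[$(1)$] If $Z\sim_s\zeta$, then $J_{s,t}Z\sim_t\zeta$, and $h(X_s)Z\sim_sh(X_s)\zeta-\la\nabla h(X_s),Z\ra$ for $h\in C_b^1(\R^d)$.
\item[$(2)$] If $Z\in L^2(\PP)$ is $\F_s$-measurable, then $J_{s,t}Z\sim_t\la N_{s,t},Z\ra$, and $\|\la N_{s,t},Z\ra\|_2\le C(t-s)^{-\kappa}\|Z\|_2$.
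\item[$(3)$] $\int_s^tJ_{r,t}\sigma_r(X_r)u_r\,\dd r\sim_t\int_s^t\la u_r,\dd W_r\ra$. This assertion needs only {\bf(H1)}.
\item[$(4)$] If $Z_r^j\sim_r\zeta_r^j$ for a.e.\ $r\in[s,t]$ and $0\le j\le m$, then $V_{s,t}(Z)\sim_t\sum_{j=0}^m\int_s^t\zeta_r^j\,\dd W_r^j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in C_b^1$ we have $P^\mu_{s,t}g\in C_b^1$ and $\nabla P^\mu_{s,t}g(X_s)=\E(J_{s,t}^*\nabla g(X_t)|\F_s)$. Testing $Z\sim_s\zeta$ with $P_{s,t}^\mu g$ and with $gh$ proves (1), and \eqref{N} proves (2). The left side of (3) is the Malliavin derivative of $X_t$ along the adapted direction $\int_s^\cdot u_r\dd r$, so (3) is Malliavin's integration by parts formula, see \cite{Nu}.

For (4), the term $j=0$ follows from (1) and Fubini's theorem. Let $j\ge1$, $\ep>0$ and $\Delta_r=(W^j_{r+\ep}-W_r^j)/\ep$. Let $X^x_{r,\cdot}$ solve \eqref{DE} from $x$ at time $r$, with Jacobian $J^x_{r,\cdot}$. The function $x\mapsto\E[g(X_{r,t}^x)\Delta_r]$ is in $C_b^1$, with gradient $\E[(J^x_{r,t})^*\nabla g(X_{r,t}^x)\Delta_r]$. Test $Z_r^j\sim_r\zeta_r^j$ with this function and integrate in $r$. Since the increments of $W$ after $r$ are independent of $\F_r$, we obtain
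\begin{equation}\label{fw}
\E\Big\la J_t^*\nabla g(X_t),\int_s^tJ_r^{-1}Z_r^j\Delta_r\,\dd r\Big\ra=\E\Big[g(X_t)\int_s^t\zeta_r^j\Delta_r\,\dd r\Big].
\end{equation}
For a progressive process $Y$, extended by zero outside $[s,t]$, the stochastic Fubini theorem gives
$$\int_s^tY_r\Delta_r\,\dd r=\int_s^{t+\ep}\Big(\frac1\ep\int_{q-\ep}^qY_r\,\dd r\Big)\dd W_q^j .$$
Averaging is a contraction on $L^2(\R)$ which converges strongly to the identity. So, by the BDG inequality and dominated convergence, this integral tends to $\int_s^tY_r\dd W_r^j$ in $L^{3/2}(\PP)$ provided $\E(\int_s^t|Y_r|^2\dd r)^{3/4}<\infty$. Both $Y=\zeta^j$ and $Y=J^{-1}Z^j$ satisfy this condition. Since $J_t\in L^3(\PP)$, letting $\ep\downarrow0$ in \eqref{fw} proves (4).
\end{proof}

Now let $F^0,\dots,F^m$ be any measurable, deterministic, time dependent vector fields bounded by a constant $C$. Suppose that, uniformly in time, $F^0$ has spatial modulus $\varpi_0$ and $F^1,\dots,F^m$ have spatial modulus $\varpi_1$. Here $\varpi_0,\varpi_1$ are non-decreasing and need not vanish at $0$. Define $Z^\lambda,\zeta^\lambda$ by \eqref{Z}, and put
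\begin{equation}\label{th}
\theta(\tau)=\tau^{-\kappa}\big\{\tau\varpi_0(\tau^\kappa)+\sqrt\tau\,\varpi_1(\tau^\kappa)\big\}.
\end{equation}

\begin{lem}\label{L3}
Let $0<t-s\le\tau\le T_0$, $\lambda=\tau^\kappa$, $a=\sup_{r\in[s,t]}A_\lambda(\nu_r)$ and $R=V_{s,t}(F(X)-Z^\lambda)$. Then
$$V_{s,t}(F(X))-R\ \sim_t\ \sum_{j=0}^m\int_s^t\zeta_r^{j,\lambda}\dd W_r^j=S-D+Y,$$
where $S$ is the sum of the terms with $j\ge1$, $D=\int_s^t\dv F_r^{0,\lambda}(X_r)\,\dd r$, and
$$\lambda^{-1}\|R\|_2+\|S\|_2\le C\{\theta(\tau)+\sqrt\tau\,a\},\qquad|D|\le C\theta(\tau),\qquad\|Y\|_2\le C\tau a .$$
\end{lem}

\begin{proof}
By \eqref{sc}, $e_i-w^i(X_r)\sim_r\pi^i(X_r)$. Hence Lemma \ref{L2}(1) gives $Z_r^{j,\lambda}\sim_r\zeta_r^{j,\lambda}$, and Lemma \ref{L2}(4) gives the first assertion. If $\varpi$ denotes the modulus of $F^j$, then
$$|F^j-F^{j,\lambda}|\le\varpi(\lambda),\qquad\|\nabla F^{j,\lambda}\|\le C\lambda^{-1}\min\{1,\varpi(\lambda)\}.$$
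Since $\|\pi^i(X_r)\|_2\le a$ and $\|w^i(X_r)\|_2\le\lambda a$, it follows that
$$\|F_r^j(X_r)-Z_r^{j,\lambda}\|_2\le\varpi(\lambda)+C\lambda a,\qquad\|\zeta_r^{j,\lambda}+\dv F_r^{j,\lambda}(X_r)\|_2\le Ca .$$
The estimates now follow from \eqref{Vb} and It\^o's isometry.
\end{proof}

\subsection{Regularity of the distribution}

The next result converts regularity in the starting point, given by {\bf(H2)}, into regularity in the end point.

\begin{prp}\label{P}
Let $\gamma\ge0$ satisfy $\gamma>\kappa(1-\alpha)-1$ and $\gamma>\kappa(1-\beta)-\frac12$. Then, with $C$ depending also on $\gamma$,
$$A_\lambda(\nu_t)\le C\big\{(t-s_0)^{-\kappa}+\lambda^{-\gamma/\kappa}\big\},\qquad t\in(s_0,T_0],\ \lambda>0 .$$
\end{prp}

\begin{proof}
Shift time so that $s_0=0$. We first show that for every terminal time $T$,
\begin{equation}\label{loop}
A_\lambda(\nu_T)\le C\big\{T^{-\kappa}+\lambda^{-\gamma/\kappa}+\sqrt T\,a\big\},\qquad a:=\sup_{r\in[T/2,T]}A_\lambda(\nu_r).
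\end{equation}
Use the notation \eqref{tk}. If $\lambda\ge\lambda_1$, then \eqref{loop} follows from $A_\lambda\le1/\lambda$. Otherwise choose $n\ge2$ with $\lambda_n\le\lambda<\lambda_{n-1}$. Fix a unit vector $e$, and take in this proof
$$F^0=-(\nabla B)e+\sum_{j=1}^m(\nabla\sigma^j)^2e,\qquad F^j=-(\nabla\sigma^j)e,\qquad u_r=-\big(\sigma_r^+(\nabla Q_r)e\big)(X_r).$$
These are bounded. By {\bf(H3)} we may take $\varpi_0(r)=C(r^\alpha+r^\beta)$ and $\varpi_1(r)=Cr^\beta$, so $\theta(\tau)\le C\tau^{\ep-\gamma}$ for some $\ep>0$.

By \eqref{V}, the process $J_{t_1,t}e+\int_{t_1}^tJ_{r,t}\sigma_r(X_r)u_r\dd r+V_{t_1,t}(F(X))$ solves a linear SDE which is also solved by the constant $e$. By uniqueness,
\begin{align*}
e={}&J_{t_1,T}e+\int_{t_1}^TJ_{r,T}\sigma_r(X_r)u_r\,\dd r\\
&+\sum_{k=1}^{n-1}J_{t_{k+1},T}V_{t_k,t_{k+1}}(F(X))+V_{t_n,T}(F(X)).
\end{align*}
Apply Lemma \ref{L2}(2),(3) to the first two terms. For $k<n$, apply Lemma \ref{L3} on $[t_k,t_{k+1}]$ with $\tau=\tau_k$, noting that $A_{\lambda_k}\le A_\lambda$. Transport the resulting relation to time $T$ by Lemma \ref{L2}(1), and treat its remainder $R_k$ by Lemma \ref{L2}(2), which gives a weight of norm at most $C\|R_k\|_2/\lambda_k$. On $[t_n,T]$, apply Lemma \ref{L3} with $\tau=\lambda^{1/\kappa}\in[\tau_n,2\tau_n)$ and keep its remainder $R$.

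All values of $\tau$ used here are at least $\lambda^{1/\kappa}$. So the corresponding $\theta(\tau)$ sum to at most $C\lambda^{-\gamma/\kappa}$, and the $\sqrt\tau$ sum to at most $C\sqrt T$. We obtain $e-R\sim_T\zeta$ for some $\zeta$ with
$$\|\zeta\|_2+\lambda^{-1}\|R\|_2\le C\big\{T^{-\kappa}+\lambda^{-\gamma/\kappa}+\sqrt T\,a\big\}.$$
Since $|\nu_T(\la\nabla g,e\ra)|\le\|\zeta\|_2\|g\|_{L^2(\nu_T)}+\|R\|_2\|\nabla g\|_{L^2(\nu_T)}$, this proves \eqref{loop}.

For $\delta>0$ let $\Lambda=\sup_{0<T\le\delta}A_\lambda(\nu_T)/(T^{-\kappa}+\lambda^{-\gamma/\kappa})$. It is finite because $A_\lambda\le1/\lambda$. By \eqref{loop}, $\Lambda\le C+C2^\kappa\sqrt\delta\,\Lambda$. So $\Lambda\le2C$ for a small $\delta$ which does not depend on $\lambda$ or on the initial data. For $T>\delta$, apply this bound to the solution restarted at time $T-\delta$.
\end{proof}

\section{Proofs of main results}

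In Subsections 4.1--4.3 we work under the assumptions of Theorem \ref{T1}, with $X=X^\xi$ and with $F,u$ given by \eqref{F}. By {\bf(C3)} and {\bf(C4)}, we may fix $\gamma\in[0,\frac12)$ as in Proposition \ref{P}.

\subsection{An integration by parts formula}

Let $M_n$ be obtained from \eqref{M} by keeping the terms with $k<n$ and stopping the integral of $u$ at $t_n$. It is $\F_{t_{n+1}}$-measurable.

\begin{thm}\label{T3}
The sequence $M_n$ converges in $L^2(\PP)$, and its limit satisfies
$$v_T^\eta\sim_TM^{\xi,\eta},\qquad\|M^{\xi,\eta}\|_2\le CT^{-\kappa}\|\eta\|_2,\qquad\|M^{\xi,\eta}-M_n\|_2\le\delta_n\|\eta\|_2,$$
where $\delta_n\to0$ does not depend on $\xi$ or $\eta$.
\end{thm}

\begin{proof}
By homogeneity, assume $\|\eta\|_2=1$.

(a) By {\bf(H1)} and {\bf(H3)}, $F$ and $u$ are bounded by $C$, and we may take $\varpi_0(r)=C(\omega_0(r)+\omega_1(r)+r^\beta)$ and $\varpi_1=C\omega_1$. Put $\theta_k=\theta(\tau_k)$. We have $\theta_k\le2^\kappa\theta(\tau)$ for $\tau\in[\tau_k,2\tau_k]$. So the substitution $r=\tau^\kappa$ and conditions {\bf(C1)}, {\bf(C2)}, {\bf(C4)} give
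\begin{equation}\label{sq}
\sum_{k\ge1}\theta_k^2\le C\int_0^{T_0}\theta(\tau)^2\frac{\dd\tau}\tau<\infty .
\end{equation}
By Proposition \ref{P}, $A_{\lambda_k}(\mu_r)\le a_k:=C(T^{-\kappa}+\tau_k^{-\gamma})$ for $r\in[T/2,T]$. Since $\gamma<\frac12$,
\begin{equation}\label{ak}
\sum_{k\ge1}\sqrt{\tau_k}\,a_k\le CT^{-\kappa}.
\end{equation}
Let $S_k,D_k,Y_k$ be given by Lemma \ref{L3} on $[t_k,t_{k+1}]$ with $\tau=\tau_k$, and let $S_k'=\la N_{t_{k+1},t_{k+2}},R_k\ra$. The $k$-th term in \eqref{M} is $S_k+S_k'+Y_k-D_k$. Each of $(S_k)$ and $(S_k')$ is a martingale difference sequence, and
\begin{equation}\label{SY}
\|S_k\|_2+\|S_k'\|_2\le C(\theta_k+\sqrt{\tau_k}\,a_k),\quad\|Y_k\|_2\le C\tau_ka_k,\quad|D_k|\le C\theta_k .
\end{equation}

(b) The $\theta_k$ need not be summable, so we show that the $D_k$ are almost orthogonal. Let $k\ge l+2$ and $r\in[t_k,t_{k+1}]$. Let $\nu=P^\mu_{t_{l+1},r}(x,\cdot)$ for some $x\in\R^d$. Since $r-t_{l+1}\ge\tau_l/4$ and $\gamma<\frac12\le\kappa$, Proposition \ref{P} yields
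$$A_{\lambda_k}(\nu)\le C(\lambda_l^{-1}+\tau_k^{-\gamma})\le C2^{(k-l)/2}\lambda_l^{-1}.$$
The field $G=F_r^{0,\lambda_k}-F_r^{0,\lambda_l}$ satisfies $|G|+\lambda_k\|\nabla G\|\le C\varpi_0(\lambda_l)$. Applying \eqref{A} to its components gives
$$|\nu(\dv F_r^{0,\lambda_k})|\le\|\dv F_r^{0,\lambda_l}\|_\infty+|\nu(\dv G)|\le C2^{(k-l)/2}\varpi_0(\lambda_l)/\lambda_l .$$
Integrating in $r$ and using the Markov property, we get $|\E(D_k|\F_{t_{l+1}})|\le C2^{-(k-l)/2}\theta_l$. As $D_l$ is $\F_{t_{l+1}}$-measurable, $|\E D_lD_k|\le C2^{-(k-l)/2}\theta_l^2$. For $k=l,l+1$ we use $|D_lD_k|\le C(\theta_l^2+\theta_k^2)$. Therefore
\begin{equation}\label{Dk}
\Big\|\sum_{k=n}^{n'}D_k\Big\|_2^2\le C\sum_{k\ge n}\theta_k^2,\qquad n'\ge n\ge1 .
\end{equation}

(c) By \eqref{sq}--\eqref{Dk}, the sequence $M_n$ is Cauchy in $L^2(\PP)$, and both estimates hold with
$$\delta_n=C\Big\{\sqrt{\tau_n}+\Big(\sum_{k\ge n}\theta_k^2\Big)^{1/2}+\sum_{k\ge n}\sqrt{\tau_k}\,a_k\Big\}.$$
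Comparing \eqref{v} with \eqref{V} shows that
\begin{equation}\label{vc}
v_t=J_{s,t}v_s+\int_s^tJ_{r,t}\sigma_r(X_r)u_r\,\dd r+V_{s,t}(F(X)),\qquad s\le t .
\end{equation}
Using this on each $[t_k,t_{k+1}]$, together with Lemmas \ref{L2} and \ref{L3}, we obtain $J_{t_n,T}v_{t_n}\sim_TM_n$ by induction on $n$. By \eqref{vc} and \eqref{Vb}, $\|v_T-J_{t_n,T}v_{t_n}\|_2\le C\sqrt{\tau_n}$. Letting $n\to\infty$ gives $v_T\sim_TM^{\xi,\eta}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Define the signed measure $\Psi^{\xi,\eta}(f)=\E[f(X_T^\xi)M^{\xi,\eta}]$. By Theorem \ref{T3} it is linear in $\eta$, and $\|\Psi^{\xi,\eta}\|_{var}\le CT^{-\kappa}\|\eta\|_2$. By Lemma \ref{L1},
\begin{equation}\label{line}
\frac{\dd}{\dd s}\E g(X_T^{\xi+s\eta})=\Psi^{\xi+s\eta,\eta}(g),\qquad g\in C_b^2(\R^d),\ s\in\R .
\end{equation}
It remains to prove \eqref{TV}. The total variation norm of a finite signed measure can be computed on $f\in C_b^2(\R^d)$ with $|f|\le1$, so we consider only such $f$. Let $f_\ep=f*\varphi_\ep$.

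(a) Let $\psi(x)=x\varphi(x)$ and $\psi_\lambda=\lambda^{-d}\psi(\cdot/\lambda)$. Then $\partial_\lambda f_\lambda=-\dv(f*\psi_\lambda)$ and $|f*\psi_\lambda|+\lambda\|\nabla(f*\psi_\lambda)\|\le C$. By \eqref{A}, $|\nu(f-f_\ep)|\le C\int_0^\ep A_\lambda(\nu)\dd\lambda$ for every probability measure $\nu$. Since $\gamma<\kappa$, Proposition \ref{P} implies
$$\|P^\mu_{t_{n+1},T}(f-f_\ep)\|_\infty\le C\big(\ep\tau_n^{-\kappa}+\ep^{1-\gamma/\kappa}\big).$$
As $M_n$ is $\F_{t_{n+1}}$-measurable, the Markov property and Theorem \ref{T3} give
$$|\Psi^{\xi,\eta}(f-f_\ep)|\le\Big\{2\delta_n+C(T^{-\kappa}+\delta_n)\big(\ep\tau_n^{-\kappa}+\ep^{1-\gamma/\kappa}\big)\Big\}\|\eta\|_2 .$$
Let $\Delta(\ep)$ be the infimum over $n$ of the expression in braces. It does not depend on $\xi,\eta,f$, and $\Delta(\ep)\to0$ as $\ep\downarrow0$.

(b) Let $\Gamma^\eta=\Law_{X_T^{\xi+\eta}}-\Law_{X_T^\xi}-\Psi^{\xi,\eta}$. By (a), \eqref{line} and the mean value theorem,
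$$|\Gamma^\eta(f-f_\ep)|\le2\Delta(\ep)\|\eta\|_2 .$$
For fixed $\ep$, the functions $f_\ep$ are bounded in $C_b^2$. So Lemma \ref{L1} and Theorem \ref{T3} give $\sup_f|\Gamma^\eta(f_\ep)|=o(\|\eta\|_2)$. Hence
$$\limsup_{\|\eta\|_2\to0}\frac{\|\Gamma^\eta\|_{var}}{\|\eta\|_2}\le2\Delta(\ep).$$
Letting $\ep\downarrow0$ proves \eqref{TV}.\qed

\subsection{Proof of Corollary \ref{C}}

\begin{proof}[Proof of $(1)$ and $(2)$]
Testing $v_T\sim_TM^{\xi,\eta}$ with $g=1$ gives $\E M^{\xi,\eta}=0$. So we may replace $f$ by $f-P_Tf(\mu)$ on the right side of \eqref{BF}, and (1) follows from the Cauchy--Schwarz inequality. For (2), choose $\xi,\eta\in\LL$ such that $(\xi,\xi+\eta)$ is an optimal coupling of $\mu$ and $\nu$, and apply the mean value theorem to \eqref{line}.
\end{proof}

\begin{proof}[Proof of $(3)$]
Here Proposition \ref{P} applies with $\gamma=0$. Letting $\lambda\downarrow0$ in \eqref{A} gives $|\mu_t(\partial_ig)|\le Ct^{-\kappa}\|g\|_{L^2(\mu_t)}$. Thus each distributional derivative $\partial_i\mu_t$ is a finite measure with a density in $L^2(\mu_t)$. This implies $\mu_t=\rho_t\dd x$ with $\rho_t\in W^{1,1}$, and the stated bound. The fields $F_t^j$ are bounded and Lipschitz, so ordinary integration by parts gives
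$$F_t^j(X_t)\sim_t-\frac{\dv(\rho_tF_t^j)}{\rho_t}(X_t).$$
By \eqref{vc} on $[T/2,T]$ and Lemma \ref{L2}, the weight $M'$ displayed in (3) satisfies $v_T\sim_TM'$. Hence it defines the same signed measure $\Psi^{\xi,\eta}$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We prescribe a periodic density as a lacunary Fourier series, and read off the coefficients from its Fokker--Planck equation. Use \eqref{tk} with $T=1$, and put
$$I_k=[t_k,t_{k+1}),\qquad n_k=\lceil1/\lambda_k\rceil,\qquad a_t=(1-t)^{\kappa-1/2},\qquad\bar a_k=a_{t_k}=\lambda_k/\sqrt{\tau_k}.$$

(a) \emph{Construction.} We define functions $p_k,q_k,h_k$ of a parameter $z\in\R$, and numbers $\theta_k$. They vanish for $k<k_0$, where $k_0$ is chosen below. For $k\ge k_0$ they vanish unless listed in the case under consideration.
\begin{enumerate}
\item[(i)] If {\bf(C1)} fails, $p_k=\omega_0(\lambda_k)\e^{-n_k}\sin(\e^{n_k}z)$ and $\theta_k=\omega_0(\lambda_k)\tau_k/\lambda_k$.
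\item[(ii)] If {\bf(C2)} fails, $q_k=\omega_1(\lambda_k)\e^{-n_k}\sin(\e^{n_k}z)$ and $\theta_k=\omega_1(\lambda_k)\sqrt{\tau_k}/\lambda_k$.
\item[(iii)] If {\bf(C3)} fails, $p_k=k^{-1/2}\lambda_k^{2-3/(2\kappa)}$ and $\theta_k=k^{-1/2}$ for even $k$, and $h_k=\frac14\sin(z/\bar a_k)$ for odd $k$.
\item[(iv)] If {\bf(C4)} fails, $q_k=k^{-1/2}\lambda_k^{2-1/\kappa}$ and $\theta_k=k^{-1/2}$ for even $k$, and $h_k=\frac14\sin(z/\bar a_k)$ for odd $k$.
\end{enumerate}
In each case $\sum_k\theta_k^2=\infty$. Also $|p_k|+|q_k|\le C\lambda_k$, because $\kappa\ge\frac32$ in (iii) and $\kappa\ge1$ in (iv). Let $\rho_t(y,z)$ be the solution, $2\pi$-periodic in $y$ and with $\rho_0=1$, of
\begin{equation}\label{FP}
\partial_t\rho=\frac{a_t^2}2\partial_y^2\Big\{(1+h_k)\rho+\frac{q_k}{\bar a_k}\cos(n_ky)\Big\}-\partial_y\{p_k\cos(n_ky)\},\qquad t\in I_k .
\end{equation}
Explicitly, $\rho_t=1+\sum_kc_k\sin(n_ky)$ in (i) and (iii), and $\rho_t=1-\sum_kc_k\cos(n_ky)$ in (ii) and (iv), where
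\begin{align*}
c_k(t,z)&=\int_{I_k\cap[0,t]}\Big(n_kp_k+\frac{n_k^2a_r^2q_k}{2\bar a_k}\Big)\e^{-H_k(r,t,z)}\dd r,\\
H_k(r,t,z)&=\frac{n_k^2}2\sum_l(1+h_l)\int_{I_l\cap[r,t]}a_s^2\,\dd s .
\end{align*}
For $r\in I_k$ we have $0\le H_k\le C$. Hence
$$|c_k|\le C\lambda_k^{-1}\big(\tau_k|p_k|+\sqrt{\tau_k}|q_k|\big)\le C\sqrt{\tau_k},$$
and at $t=1$ the first inequality can be reversed up to a constant. We claim that
\begin{equation}\label{ck}
|\partial_zc_k(t,z)|\le C\theta_k,\qquad|\partial_zc_k(1,0)|\ge\theta_k/C .
\end{equation}
In (i) and (ii) this is immediate, since $H_k$ does not depend on $z$. In (iii) and (iv), let $k\ge k_0$ be even. Then
$$|\partial_zH_k|\le Cn_k^2\sum_{l>k}\bar a_l\tau_l\le C\sqrt{\tau_k}/\lambda_k .$$
At $(t,z)=(1,0)$ all terms of $\partial_zH_k$ are non-negative, and the term $l=k+1$ is of order $\sqrt{\tau_k}/\lambda_k$. So \eqref{ck} follows from $p_k\tau_k^{3/2}/\lambda_k^2=k^{-1/2}$ in (iii), and from $q_k\tau_k/\lambda_k^2=k^{-1/2}$ in (iv).

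These constants do not depend on $k_0$. Choose $k_0\ge1$ so large that $|\rho-1|\le\frac12$, $|q_k|/\bar a_k\le\frac18$, and $n_{k+1}/n_k\ge\frac54$ for $k\ge k_0$. For $t\in I_k$ define
$$\mathsf b_t(y,z)=\frac{p_k\cos(n_ky)}{\rho_t},\qquad\mathsf s_t(y,z)=a_t\Big(1+h_k+\frac{q_k\cos(n_ky)}{\bar a_k\rho_t}\Big)^{1/2},$$
and let both vanish at $t=1$. The expression in parentheses lies in $[\frac12,\frac32]$. Our SDE for $X=(Y,Z)$ is
\begin{equation}\label{CE}
\dd Y_t=\mathsf b_t(Y_t,\E Z_t)\,\dd t+\mathsf s_t(Y_t,\E Z_t)\,\dd W_t^1,\qquad\dd Z_t=\dd W_t^2 .
\end{equation}

(b) \emph{Verification of the assumptions.} Take $Q=0$. For each $t$ the coefficients are smooth in $(y,z)$, and their $L$-derivatives are given by $\partial_z$. On $I_k$ with $k$ odd in (iii) and (iv), they do not depend on $y$ and have bounded $z$-derivatives.

On the other intervals $h_k=0$. There $\rho_t$ contains only frequencies up to $n_k$. So for $0\le j\le2$ we have $|\partial_y^j\rho|\le C\lambda_k^{-j}$ and $|\partial_y^j\partial_z\rho|\le C\Theta_k\lambda_k^{-j}$, where $\Theta_k=\sum_{l\le k}\theta_l$. Let $(\mathsf c,g_k)=(\mathsf b,p_k)$ in (i) and (iii), and $(\mathsf c,g_k)=(\mathsf s,q_k)$ in (ii) and (iv). On these intervals the other coefficient depends only on $t$, and the chain rule gives
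\begin{equation}\label{der}
|\partial_y^{j+1}\mathsf c|\le C|g_k|\lambda_k^{-j-1},\qquad|\partial_y^j\partial_z\mathsf c|\le C\big(|g_k'|+\Theta_k|g_k|\big)\lambda_k^{-j},\qquad j=0,1 .
\end{equation}

In (i) and (ii), let $\omega=\omega_0$ and $\omega=\omega_1$ respectively. Because of the factor $\e^{-n_k}$, the function $\partial_y\mathsf c$ is bounded and Lipschitz in $y$, and $|g_k'|+\Theta_k|g_k|\le C\omega(\lambda_k)$. So $\partial_z\mathsf c$ is bounded, and by monotonicity and concavity of $\omega$,
$$|\partial_z\mathsf c(y,z)-\partial_z\mathsf c(y',z)|\le C\omega(\lambda_k)\min\{1,|y-y'|/\lambda_k\}\le C\omega(|y-y'|).$$

In (iii) and (iv), $g_k'=0$ and $\Theta_k\le C\sqrt k$, so $\Theta_k|g_k|\le C\lambda_k$. Thus $\partial_z\mathsf c$ is bounded and Lipschitz in $y$, which suffices for any $\omega_0,\omega_1$. By \eqref{der}, $\partial_y\mathsf c$ is bounded and H\"older continuous in $y$, with exponent $1-\frac3{2\kappa}\ge\alpha$ in (iii) and $1-\frac1\kappa\ge\beta$ in (iv).

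This proves {\bf(H1)} and {\bf(H3)}. Next, $\|\sigma_r^{-1}\|\le\sqrt2/a_r$ for $r<1$, and $\int_s^ta_r^2\dd r\ge(t-s)^{2\kappa}/(2\kappa)$. Applying Lemma \ref{L2}(3) with
$$u_r=\frac{a_r^2\,\sigma_r(X_r)^{-1}J_{s,r}e}{\int_s^ta_q^2\,\dd q},\qquad|e|=1,$$
and the Cauchy--Schwarz inequality, we obtain {\bf(H2)}.

(c) \emph{Failure of differentiability.} Let $\mu^z$ be the law of $(U,z)$, with $U$ uniform on $[0,2\pi]$. Then $\mu^z=\mu^0\circ({\rm Id}+z\phi)^{-1}$ for $\phi=(0,1)$. With this initial law, $\E Z_t=z$, and \eqref{FP} reads
$$\partial_t\rho=\tfrac12\partial_y^2(\mathsf s^2\rho)-\partial_y(\mathsf b\rho).$$
On $[0,t]$ with $t<1$, this equation is uniformly parabolic with coefficients smooth in $y$. By uniqueness, $Y_t$ modulo $2\pi$ has density $\rho_t(\cdot,z)/(2\pi)$. By continuity, the same is true at $t=1$.

The $L^1$ and $L^2$ norms are equivalent on lacunary trigonometric series, with constants depending only on the gap ratio \cite[Chapter V, Theorem 8.20]{Zy}. Hence, for some $c>0$,
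$$\|P_1^*\mu^z-P_1^*\mu^0\|_{var}^2\ge c\sum_k|c_k(1,z)-c_k(1,0)|^2 .$$
By Fatou's lemma, \eqref{ck} and $\sum_k\theta_k^2=\infty$, we get $z^{-1}\|P_1^*\mu^z-P_1^*\mu^0\|_{var}\to\infty$ as $z\downarrow0$. The uniform boundedness principle on $C_b(\R^2)$, applied along $z=1/n$, provides the required $f$.\qed

\paragraph{Remark 4.1.} Take $\kappa=\frac32$ and the function $\mathsf b$ from case (i). For large $k_0$, the kinetic system
$$\dd X_t^{(1)}=\dd W_t,\qquad\dd X_t^{(2)}=\big\{X_t^{(1)}+\mathsf b_t\big(X_t^{(2)}+(1-t)X_t^{(1)},\E X_t^{(1)}\big)\big\}\dd t$$
belongs to Example 2.2. If $X_0=(z,U-z)$, then $Y_t=X_t^{(2)}+(1-t)X_t^{(1)}$ solves the first equation in \eqref{CE} with parameter $z$ and $Y_0=U$. So differentiability fails for this system as well.

\subsection{Verification of the examples}

\begin{proof}[Example 2.1]
We use the following theorem of Kusuoka \cite{K1}, in the uniform version of \cite{K2}. Consider a time homogeneous Stratonovich SDE with $C_b^\infty$ vector fields and solution $Y_t^x$. Suppose that every iterated bracket is a $C_b^\infty$-linear combination of elements of $\mathscr U_\ell$. Then, for $U\in\mathscr U_\ell$ of weight $k$,
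$$U\big(\E f(Y_t^\cdot)\big)(x)=t^{-k/2}\,\E[f(Y_t^x)\Phi_U(t,x)],\qquad\sup_{t\in(0,1],\,x}\|\Phi_U(t,x)\|_2<\infty .$$
The bound is uniform over families for which the fields and the coefficients of these combinations are bounded in $C_b^\infty$.

Extend our fields to $\R\times\R^d$ with uniform $C_b^\infty$ bounds, keeping their time components. Then \eqref{Ho} persists for $t\in[-\ep,T_0+\ep]$, for some $\ep>0$. Add the noise fields $\chi(t)\partial_i$, $1\le i\le d$, where $\chi$ is smooth, vanishes on $[0,T_0]$ and equals $1$ outside $[-\ep,T_0+\ep]$. This does not change the dynamics during $[0,T_0]$. No bracket has a $\partial_t$-component, and $\mathscr U_\ell$ now spans $\R^d$ uniformly. So every $\partial_i$, and hence every bracket, is a $C_b^\infty$-combination of elements of $\mathscr U_\ell$, uniformly in $\mu$. Kusuoka's theorem gives {\bf(H2)} with $\kappa=\ell/2$ for $t-s\le1$. Longer intervals follow from the Markov property and Jensen's inequality.

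For coefficients of the form $\Phi(x,\int k(x,y)\mu(\dd y))$, use $\frac{\dd}{\dd t}\mu_t(g_t)=\mu_t(\partial_tg_t+L_tg_t)$, where $L_t$ is the generator of \eqref{DE}. If the frozen coefficients have $n$ time derivatives bounded in $C_b^\infty(\R^d)$, this identity shows that $\mu_t(k(x,\cdot))$ has $n+1$, and hence so do the coefficients. Induction gives the required smoothness, uniformly in $\mu$. Assumptions {\bf(H1)} and {\bf(H3)} hold with $Q=0$, $\alpha=\beta=1$ and $\omega_0(r)=\omega_1(r)=r$.
\end{proof}

\begin{proof}[Example 2.2]
We use a feedback whose gain blows up at the terminal time, a standard device in control theory, see e.g.\ \cite{SWHK}. Let $\iota:\R^{d_1}\to\R^d$ be the inclusion of the first block. Let $\mathsf A$ be the matrix whose only non-zero blocks are the subdiagonal blocks $\mathsf A_i$, and let $\mathsf D$ multiply the $i$-th block by $i-\frac12$. Since the $\mathsf A_i$ are surjective, the pair $(\mathsf A+\mathsf D,\iota)$ is controllable. So there are a matrix $\mathsf G$ and a positive definite matrix $\mathsf P$ such that $\mathsf H=\mathsf A+\mathsf D+\iota\mathsf G$ satisfies $\mathsf H^*\mathsf P+\mathsf P\mathsf H=-2I$. Put $\ep_0=1/(2\|\mathsf P\|)$.

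Fix $s<t$, a unit vector $e$, and a solution of \eqref{DE} started from a point at time $s$. On $[s,t)$ solve
$$\dd y_r=\{\nabla b_r(X_r)y_r+\iota c_r\}\dd r+\sum_{j=1}^m\nabla\sigma_r^j(X_r)y_r\,\dd W_r^j,\qquad y_s=e,$$
where $z_r=(t-r)^{-\mathsf D}y_r$ and $c_r=(t-r)^{-1/2}\mathsf Gz_r$. Passing from $y$ to $z$ multiplies the block $(i,l)$ of a coefficient matrix by $(t-r)^{l-i}$. Hence
$$\dd z_r=\frac{(\mathsf H+\mathsf E_r)z_r}{t-r}\dd r+\sum_{j=0}^m\mathsf C_r^jz_r\,\dd W_r^j,\qquad\|\mathsf E_r\|\le\ep_0,\quad\|\mathsf C_r^j\|\le C .$$
By It\^o's formula, $\frac{\dd}{\dd r}\E\la\mathsf Pz_r,z_r\ra\le(C-\frac1{t-r})\E|z_r|^2$. Gronwall's lemma gives
$$\sup_{r\in[s,t)}\E|z_r|^2+\E\int_s^t|c_r|^2\dd r\le C|z_s|^2\le C(t-s)^{1-2n}.$$
In particular $y_r\to0$ in $L^2(\PP)$ as $r\uparrow t$, that is,
$$J_{s,t}e=-\int_s^tJ_{r,t}\,\sigma_r(X_r)\,\bar\sigma_r(X_r)^+c_r\,\dd r .$$
Lemma \ref{L2}(3) now yields the weight $\la N_{s,t},e\ra=-\int_s^t\la\bar\sigma_r(X_r)^+c_r,\dd W_r\ra$, and {\bf(H2)} follows with $\kappa=n-\frac12$.
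\end{proof}

\end{document}
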